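\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{}[theorem]

\newcommand{\del}{\backslash}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Excluded minors by counting]{A counting proof that frame matroids and lifted-graphic matroids have infinitely many excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Chen and Geelen's theorems that the frame matroids and the lifted-graphic matroids each have infinitely many excluded minors. The pigeonhole principle reduces the non-representability part of each proof to one matroid with seven elements.
\end{abstract}

\maketitle

\section{Introduction}

Call a matroid \emph{frame} if it is a restriction of a matroid with a basis $V$ such that every element is spanned by at most two members of $V$. Call it \emph{lifted-graphic} if it has a single-element extension in which contracting the new element leaves a graphic matroid. Both classes are due to Zaslavsky, and both are closed under minors~\cite{Z2}.

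We give a new proof of the following two results of Chen and Geelen~\cite{CG}.

\begin{theorem}\label{main-frame}
Up to isomorphism, the class of frame matroids has infinitely many excluded minors.
\end{theorem}

\begin{theorem}\label{main-lifted}
Up to isomorphism, the class of lifted-graphic matroids has infinitely many excluded minors.
\end{theorem}

The main work in~\cite{CG} is to show that certain large matroids lie outside these classes. This is done, separately for each class, by examining small circuits and cocircuits and reconstructing a hypothetical representing graph from them. Our proof needs no such reconstruction. We build so many matroids that, if all of them were in the class, two would be represented by the same graph. That graph would then represent a hybrid of the two, and the hybrid has a seven-element minor outside the class. Unlike the argument in~\cite{CG}, this does not identify the excluded minors.

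The construction is adapted from earlier work. From~\cite{CG} we take the chain of $4$-cycles, the series pair that can be attached to it in different ways, and the idea of altering ranks on sets that are far apart. Exponentially large families of sets whose ranks can be altered were used by Chen and Whittle~\cite{CW} to obtain lower bounds for rank oracles. Our counting step is a form of the fooling-set argument from communication complexity; see~\cite{KN}. Funk and Mayhew~\cite{FM} also count representing graphs, but for the opposite purpose: they show that each class has only finitely many excluded minors of any given rank.

\section{Preliminaries}

Undefined terms are as in Oxley~\cite{Oxley}. We write $X+x$ for $X\cup\{x\}$ and $\cI(M)$ for the collection of independent sets of $M$. Cycles and forests are identified with their edge sets.

We use Whitney's rank axioms~\cite{Whitney}. A function $r$ on the subsets of a finite set is the rank function of a matroid if and only if $r(\emptyset)=0$ and, for all sets $Y$ and distinct elements $x,y\notin Y$,
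\begin{itemize}
\item[(R1)] $r(Y+x)-r(Y)\in\{0,1\}$, and
\item[(R2)] if $r(Y+x)=r(Y+y)=r(Y)$, then $r(Y+x+y)=r(Y)$.
\end{itemize}

Let $M$ be a matroid and let $G$ be a graph with edge set $E(M)$. We call $G$ a \emph{frame representation} of $M$ if, for some set $\cB$ of cycles of $G$, the independent sets of $M$ are exactly the sets that contain no member of $\cB$ and have at most one cycle in each component. A \emph{lift representation} is defined in the same way, with ``at most one cycle in total'' as the last condition.

Zaslavsky~\cite{Z2,ZF} proved that $M$ is frame (respectively, lifted-graphic) if and only if it has a frame (respectively, lift) representation in which no theta subgraph contains exactly two members of $\cB$. The condition on thetas is automatic, since $M$ is a matroid. Indeed, members of $\cB$ are circuits. If two of them form a theta, then deleting a common edge leaves a dependent set whose only cycle is the third cycle of the theta, so that cycle is in $\cB$.

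\begin{lemma}\label{hybrid}
Let $M$, $M_1$, and $M_2$ be matroids on the same ground set.
\begin{itemize}
\item[(i)] If $M_1$ and $M_2$ have a common frame representation and $\cI(M)=\cI(M_1)\cap\cI(M_2)$, then $M$ is frame.
\item[(ii)] If $M_1$ and $M_2$ have a common lift representation and $\cI(M)=\cI(M_1)\cup\cI(M_2)$, then $M$ is lifted-graphic.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cB_1$ and $\cB_2$ be the sets of cycles used for $M_1$ and $M_2$. In (i) the same graph represents $M$ with $\cB_1\cup\cB_2$. In (ii) it does so with $\cB_1\cap\cB_2$, because each independent set contains at most one cycle.
\end{proof}

\section{The construction}

Let $k\ge 2$ and let $V_0,\ldots,V_k$ be disjoint $2$-element sets. Let $H$ be the union of the complete graphs on $V_{i-1}\cup V_i$ for $1\le i\le k$. Put $E=E(H)+e$, where $e$ is a new element, so that $|E|=5k+2$. The \emph{components} of a set $X\subseteq E(H)$ are those of the graph $(V(H),X)$.

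The four vertices in $V_0\cup V_k$ are the \emph{terminals}. A \emph{linkage} is the edge set of two vertex-disjoint paths whose ends are the four terminals. It determines one of the three \emph{pairings} of the terminals, and it is \emph{folded} if that pairing is $\{V_0,V_k\}$.

If a linkage is not folded, then both of its paths meet every $V_i$, so it consists of a perfect matching between $V_{i-1}$ and $V_i$ for each $i$. Label the two such matchings $0$ and $1$. The linkages that are not folded are then indexed by words, as $L_w$ for $w\in\{0,1\}^k$. Observe that
\begin{equation}\label{induced}
\text{$L_w$ has two components, and every other edge of $H$ joins them.}
\end{equation}

Let $\cT$ be a set of linkages containing either all or none of the folded ones. Call $X\subseteq E(H)$ \emph{linked} if it contains a member of $\cT$ or has all four terminals in one component.

\begin{lemma}\label{matroid}
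The cycle matroid $M(H)$ has an extension $N(\cT)$ by $e$ in which a set $X\subseteq E(H)$ spans $e$ if and only if $X$ is linked.
\end{lemma}

\begin{proof}
We first see how a set can become linked.

\begin{claim}\label{same}
If $X$ is not linked, then all edges $x$ for which $X+x$ is linked join the same two distinct components of $X$.
\end{claim}

\begin{proof}[Subproof]
The components of $X+x$ split the terminals as $4$ or $2+2$. Suppose that $X$ splits them in the same way. Then the split is $2+2$, the set $X$ contains a linkage $L\notin\cT$, and some member of $\cT$ has the same pairing as $L$. So $L$ is not folded, and $X+x$ is connected by~\eqref{induced}, a contradiction. Hence $x$ joins two components of $X$ that contain terminals. Either these are the only two such components, or $X$ splits the terminals as $2+1+1$ and they are the two with one terminal each.
\end{proof}

Extend the rank function $r$ of $M(H)$ by setting $r(X+e)=r(X)$ if $X$ is linked and $r(X+e)=r(X)+1$ otherwise. By~\ref{same}, (R1) holds, and $r(Y)$ is unchanged when we add an edge of $H$ with both ends in one component of $Y-e$. This gives (R2) whenever $x$ or $y$ is such an edge. Otherwise the hypothesis of (R2) forces $e\in Y$, with $Y-e$ not linked and both $Y-e+x$ and $Y-e+y$ linked. By~\ref{same}, the ends of $y$ then lie in one component of $Y-e+x$, and (R2) follows.
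\end{proof}

\begin{lemma}\label{represent}
Let $\pi$ be a pairing of the terminals.
\begin{itemize}
\item[(i)] If $\cT$ contains no linkage with pairing $\pi$, then $N(\cT)$ is frame.
\item[(ii)] If $\cT$ contains every linkage with pairing $\pi$, then $N(\cT)$ is lifted-graphic.
\end{itemize}
\end{lemma}

\begin{proof}
Add an element $f$ in series with $e$. It is enough to represent the resulting matroid, since it has $N(\cT)$ as a minor. Its independent sets are $X$, $X+e$, and $X+f$ for the forests $X$ of $H$, together with $X+e+f$ for the forests that are not linked.

Form $G$ from $H$ by adding $e$ and $f$ as edges joining the two pairs of $\pi$. Let $\cB$ consist of the cycles of $H$ and those cycles of $G$ that have the form $L+e+f$ with $L\in\cT$. We claim that this gives a frame representation in (i) and a lift representation in (ii). The only sets that need checking are $Y=X+e+f$ with $X$ a forest of $H$.

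If some component of $X$ has exactly one terminal, then $X$ is not linked. Here $e$ or $f$ is a bridge of $Y$, so $Y$ has at most one cycle and none in $\cB$. If some component has all four terminals, then $X$ is linked and $Y$ has two cycles in one component.

Otherwise $X$ splits the terminals as $2+2$ and contains a unique linkage $L$. If the pairing of $L$ is not $\pi$, then $L+e+f$ is the only cycle in $Y$, and it is in $\cB$ exactly when $X$ is linked. If the pairing is $\pi$, then $Y$ has exactly two cycles; they lie in different components and neither is in $\cB$. So $Y$ is independent under the frame rule and dependent under the lift rule. This is as required, since $L\notin\cT$ in (i) and $L\in\cT$ in (ii).
\end{proof}

For $W\subseteq\{0,1\}^k$, let $\cS_W$ consist of the folded linkages and the linkages $L_w$ with $w\in W$, and let $\overline{\cS}_W$ consist of all other linkages. Define
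\[
M^F(W)=N(\cS_W)\qquad\text{and}\qquad M^L(W)=N(\overline{\cS}_W).
\]
By~\eqref{induced}, every proper superset of $L_w$ in $E(H)$ is linked, whatever $W$ is. Therefore:
\begin{itemize}
\item[$(*)$] In each of the two families, only the sets $L_w+e$ have ranks that depend on $W$. The set $L_w+e$ is dependent in $M^F(W)$ exactly when $w\in W$, and is independent in $M^L(W)$ exactly when $w\in W$.
\end{itemize}
Call $W$ \emph{$n$-separated} if any two of its words differ in at least $n$ positions.

\begin{lemma}\label{small}
Let $W$ be $n$-separated. Then every minor of $M^F(W)$ with fewer than $n$ elements is frame, and every minor of $M^L(W)$ with fewer than $n$ elements is lifted-graphic.
\end{lemma}

\begin{proof}
Consider a minor with ground set $S$, where $|S|<n$, and let $C$ be the set contracted. The minor is determined by the ranks of the sets $Y$ with $C\subseteq Y\subseteq C\cup S$. Any two of these sets differ in fewer than $n$ elements, so at most one of them is $L_w+e$ with $w\in W$. By $(*)$ we may therefore assume that $|W|\le 1$. Now one of the three pairings occurs for no member of $\cS_W$, and Lemma~\ref{represent} applies.
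\end{proof}

Let $F_7$ be the Fano matroid, and let $R$ be the free extension of $M(K_4)$ by $e$.

\begin{lemma}\label{seven}
If $W$ contains two words that differ only in the first position, then $M^F(W)$ has an $F_7$-minor and $M^L(W)$ has an $R$-minor.
\end{lemma}

\begin{proof}
Let the words be $u$ and $w$. The set $J=L_u\cap L_w$ consists of two disjoint paths from $V_1$ to $V_k$. Contract $J$, and keep only $e$ and the six edges on $V_0\cup V_1$. The result is an extension of $M(K_4)$ by $e$, in which a set $X$ of edges spans $e$ exactly when $X\cup J$ is linked. This holds when $X$ spans $M(K_4)$, and otherwise can hold only when $X$ is a perfect matching. For the three perfect matchings, the sets $X\cup J$ are $L_u$, $L_w$, and a folded linkage, all of which are in $\cS_W$. So $e$ lies on all three $2$-point lines of $M(K_4)$ in the case of $M^F(W)$, and $e$ is free in the case of $M^L(W)$.
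\end{proof}

In the next lemma we ignore isolated vertices and the names of vertices.

\begin{lemma}\label{count}
Let $n$ be sufficiently large and let $k=n^2+1$. Suppose that each $n$-separated subset of $\{0,1\}^k$ is assigned a graph with edge set $E$. Then some two sets $W_1$ and $W_2$ with the same graph are such that $W_1\cup W_2$ contains two words differing only in the first position.
\end{lemma}

\begin{proof}
For each function $\phi\colon\{0,1\}^n\to\{0,1\}$, the set of words
\[
W_\phi=\bigl\{\,\phi(c)\underbrace{c\,c\cdots c}_{n\text{ copies}} : c\in\{0,1\}^n\bigr\}
\]
is $n$-separated. There are $2^{2^n}$ such functions, but there are at most $(2|E|)^{2|E|}=2^{O(n^2\log n)}$ graphs with edge set $E$. So $W_\phi$ and $W_\psi$ have the same graph for some $\phi\ne\psi$. Any $c$ with $\phi(c)\neq\psi(c)$ gives the two words.
\end{proof}

\section{Frame matroids}

To finish the frame case we need one known fact, which we prove for completeness.

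\begin{lemma}\label{fano}
$F_7$ is not frame.
\end{lemma}

\begin{proof}
Suppose that $G$ is a frame representation with no isolated vertices. As $F_7$ is connected and has rank $3$, the graph $G$ is connected and has three or four vertices. If it has four, then its seven edges include a cycle of length at most $2$. That cycle is independent, since $F_7$ is simple, and so it extends to an independent set with four edges, which is impossible.

So $G$ has three vertices. For each vertex $v$, the set $E(G-v)$ is a flat of rank at most $2$. These three flats cover $F_7$ and have no common element. Two proper flats of $F_7$ cover at most five points, so the three flats are distinct lines. But three lines with no common point cover only six points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-frame}]
Take $n$ and $k$ as in Lemma~\ref{count}. Suppose that $M^F(W)$ is frame for every $n$-separated set $W$. Assign to each such $W$ a frame representation of $M^F(W)$, and let $W_1$ and $W_2$ be given by that lemma. By $(*)$,
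\[
\cI(M^F(W_1\cup W_2))=\cI(M^F(W_1))\cap\cI(M^F(W_2)).
\]
So $M^F(W_1\cup W_2)$ is frame by Lemma~\ref{hybrid}, contrary to Lemmas~\ref{seven} and~\ref{fano}.

Thus, for some $n$-separated $W$, the matroid $M^F(W)$ contains an excluded minor for the class of frame matroids. By Lemma~\ref{small} this excluded minor has at least $n$ elements, and $n$ is arbitrarily large.
\end{proof}

\section{Lifted-graphic matroids}

Here $R$ takes the place of the Fano matroid.

\begin{lemma}\label{free}
$R$ is not lifted-graphic.
\end{lemma}

\begin{proof}
Suppose that $R=R'\del p$, where $R'/p$ is graphic. A simple rank-$3$ matroid with seven elements is not graphic, so $R'/p\neq R$, and hence $R'/p$ has rank $2$. Being graphic, it has at most three hyperplanes. They cover $E(R)$, each is a proper flat of $R$, and an element in two of them is in all of them.

Let $F$ be one that contains $e$. As $e$ is free, $F$ contains at most one edge of $K_4$, so the others cover at least five edges. The proper flats of $M(K_4)$ are its matchings and triangles, and each perfect matching meets each triangle. So the other hyperplanes are two distinct triangles. Now $F$ contains both the edge that they share and the edge that they miss, a contradiction.
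\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-lifted}]
Take $n$ and $k$ as in Lemma~\ref{count}. Suppose that $M^L(W)$ has a lift representation for every $n$-separated set $W$, and apply that lemma to these graphs to get $W_1$ and $W_2$. By $(*)$,
\[
\cI(M^L(W_1\cup W_2))=\cI(M^L(W_1))\cup\cI(M^L(W_2)).
\]
So $M^L(W_1\cup W_2)$ is lifted-graphic by Lemma~\ref{hybrid}, contrary to Lemmas~\ref{seven} and~\ref{free}. Thus, for some $n$-separated $W$, the matroid $M^L(W)$ contains an excluded minor for the class of lifted-graphic matroids. By Lemma~\ref{small} it has at least $n$ elements, and again $n$ is arbitrarily large.
\end{proof}

Finally, Lemma~\ref{represent} with $\pi=\{V_0,V_k\}$ shows that every $M^F(W)$ is lifted-graphic and every $M^L(W)$ is frame. So each of the two classes has infinitely many excluded minors that belong to the other.

\begin{thebibliography}{9}

\bibitem{CG}
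R. Chen and J. Geelen, Infinitely many excluded minors for frame matroids and for lifted-graphic matroids, \emph{J. Combin. Theory Ser. B} 133 (2018); arXiv:1703.04857.

\bibitem{CW}
R. Chen and G. Whittle, On recognising frame and lifted-graphic matroids, \emph{J. Graph Theory} 87 (2018); arXiv:1601.01791.

\bibitem{FM}
D. Funk and D. Mayhew, On excluded minors for classes of graphical matroids, \emph{Discrete Math.} 341 (2018); arXiv:1706.06265.

\bibitem{KN}
E. Kushilevitz and N. Nisan, \emph{Communication Complexity}, Cambridge University Press, 1997.

\bibitem{Oxley}
J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{Whitney}
H. Whitney, On the abstract properties of linear dependence, \emph{Amer. J. Math.} 57 (1935), 509--533.

\bibitem{Z2}
T. Zaslavsky, Biased graphs. II. The three matroids, \emph{J. Combin. Theory Ser. B} 51 (1991), 46--72.

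\bibitem{ZF}
T. Zaslavsky, Frame matroids and biased graphs, \emph{European J. Combin.} 15 (1994), 303--307.

\end{thebibliography}

\end{document}
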